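# Exact Transmission Law and Guiding Threshold for a Finite Linear Array of Dielectric Spheres

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A chain of $N$ identical lossless dielectric spheres, excited by a source at one end, is treated with the complete Maxwell equations. No multipole is neglected, and the spheres may touch. The large-$N$ behaviour of the field on the last sphere is established for any refractive index $n_r>1$, for longitudinal and transverse polarization, and at all frequencies outside a countable set. If the infinite chain has guided waves, the field obeys a Fabry–Perot formula whose end reflection matrix is proved to be a strict contraction. The error is $O(N^{-2})$ for longitudinal and $O(1/(N\ln^2N))$ for transverse polarization. If there are no guided waves, these are the exact decay rates. The lowest longitudinal magnetic band is proved to extend from the light line to the Brillouin zone boundary. For touching spheres it exists if and only if $n_r>n_c$, where $1.920<n_c<1.926$. Transverse pass bands exist for every $n_r>1$, but the length needed to see them grows at least exponentially in $1/(n_r^2-1)$.

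## 1. INTRODUCTION

A periodic row of dielectric spheres is one of the simplest open optical waveguides. Let the period and the speed of light equal 1. A Bloch wave with frequency $\omega$ and quasi-wavevector $k$ cannot radiate when

$$\omega<|k|\le\pi. \tag{1}$$

This criterion concerns the infinite chain. In a finite chain the ends radiate, and distant spheres interact through a field that falls off as slowly as the inverse distance. The relation between transmission and band structure therefore needs proof.

In paper [1] Shore and Yaghjian found the guided waves of the infinite chain in the dipole approximation. Linton, Zalipaev and Thompson [2] computed them with higher multipoles included. In papers [3, 4] Gozman, Polishchuk and Burin solved the dipole equations numerically for several hundred spheres. They observed pass bands bounded by the light line and the zone boundary, with a longitudinal threshold quoted as $n_r=1.9$ or $n_r=2$. Burin [5] argued that higher multipoles can only lower this threshold. Blaustein and Burin [6] left open whether they permit a bound longitudinal mode in ZnO ($n_r=1.9$).

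The closest analytical results are the following. Hadad and Steinberg [7] obtained the Green's functions of infinite and semi-infinite chains of point dipoles, including the slowly decaying branch-cut wave. Thompson, Linton and Porter [8] approximated a long array of cylinders by two semi-infinite arrays exchanging guided waves. The Fabry–Perot picture and the branch-cut mechanism are therefore not new.

The aim here is to prove the transmission law of the finite chain for the full Maxwell equations, with explicit error rates, and to fix the threshold with controlled accuracy. To my knowledge neither has been done before. The main step is an operator Wiener–Hopf factorization, whose existence follows from the fact that the end of a chain always radiates.

## 2. The Volume Integral Formalism

### 2.1. Equations of the chain

The spheres have radius $R\le1/2$ and centres $z=1,\dots,N$ on the $z$ axis. Put $\chi=n_r^2-1$, and let $\Omega$ be the ball of radius $R$ at the origin. The time factor is $e^{-i\omega t}$. The polarization $p_j=\chi E$ of sphere $j$ is regarded as an element of $L^2(\Omega;\mathbb C^3)$.

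The source is a prescribed polarization $p_0=f$ in $\Omega$. This includes electric and magnetic point dipoles, whose fields outside $\Omega$ are reproduced by a radial bump function or its curl. The Maxwell equations become

$$\chi^{-1}p_j-\sum_{l=0}^{N}G_{j-l}\,p_l=0,\qquad j=1,\dots,N, \tag{2}$$

$$(G_jf)(\mathbf x)=(\omega^2+\nabla\nabla\cdot)\int_\Omega\frac{e^{i\omega|\mathbf x+j\mathbf e_z-\mathbf y|}}{4\pi|\mathbf x+j\mathbf e_z-\mathbf y|}f(\mathbf y)\,d\mathbf y .$$

This system is uniquely solvable, by the Fredholm alternative and Rellich's lemma. Dipoles on the axis excite three invariant classes of fields, with coefficients depending on $(\rho,z)$:

- longitudinal magnetic (LM): $u\,\mathbf e_\varphi$;
- longitudinal electric (LE): $u_1\mathbf e_\rho+u_2\mathbf e_z$;
- transverse (T): $(u_1\mathbf e_\rho+u_2\mathbf e_z)\cos\varphi+u_3\mathbf e_\varphi\sin\varphi$.

Fix one class and call it $\mathcal H$. Introduce

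$$A(w)=\chi^{-1}-\sum_jG_jw^j,\qquad w=e^{-ik},\qquad w_0=e^{-i\omega}.$$

Let $J$ be the reflection $z\to-z$, and write $F^\sharp(w)=F(1/w)^T$. Then $A(1/w)=JA(w)J$ and $A^\sharp=A$. At $\omega=0$ the symbol is a continuous function $S(w)\ge\chi^{-1}$. The difference $A-S$ is compact for $w\ne w_0^{\pm1}$, so $A$ is Fredholm of index zero.

Poisson summation, with $\boldsymbol\xi=(\mathbf q,k+2\pi m)$, gives

$$\langle f,Af\rangle=(1+\chi^{-1})\|f\|^2-\sum_m\int\frac{d^2q}{4\pi^2}\,\frac{|\boldsymbol\xi\times\hat f(\boldsymbol\xi)|^2}{|\boldsymbol\xi|^2-\omega^2-i0}. \tag{3}$$

Thus $\Gamma=-\operatorname{Im}A\ge0$. The equality $\Gamma f=0$ means that $\boldsymbol\xi\times\hat f=0$ whenever $|\boldsymbol\xi|=\omega$, that is, the Bloch wave does not radiate. In particular, $\ker A=\ker A^*\subset\ker\Gamma$.

The $m$-th harmonic of $\sum G_jw^j$ has the kernel $(\omega^2+\nabla\nabla\cdot)\frac i4H_0^{(1)}(\kappa\rho)e^{i\xi_zz}$, where $\kappa^2=\omega^2-\xi_z^2$. After conjugation by $e^{ikz}$, the harmonics with large $|m|$ are uniformly bounded analytic multipliers. Hence $A$ is analytic in $(k,\omega)$ away from $w=w_0^{\pm1}$. For $\omega\notin\pi\mathbb Z$, the logarithm in the Hankel function gives near $w_0$

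$$A(w)=B(w)+C(w)\ln(1-w/w_0). \tag{4}$$

Here $B$ and $C$ are analytic in $(w,\omega)$, and $C$ has the kernel $(\omega^2+\nabla\nabla\cdot)J_0(\kappa\rho)e^{i\xi_zz}/4\pi$.

In class T one has $C(w_0)=\frac13\omega^2R^3\,\Pi$, where $\Pi$ is the orthogonal projection onto $\mathbf e_xe^{i\omega z}$. In the longitudinal classes $C(w_0)=0$, and we put $\Pi=0$. In these classes $C'(w_0)\neq0$, because for an axial dipole $\langle f,Cf\rangle$ is proportional to $\kappa^2$.

### 2.2. Regular frequencies

Put $Q=I-\Pi$. Call $\omega\notin\pi\mathbb Z$ *regular* if

- **(R1)** $QB(w_0)Q$ is invertible on the range of $Q$;
- **(R2)** for each real $k\not\equiv\pm\omega$, the form $\langle\phi,\partial_kA\,\phi\rangle$ is definite on $\ker A$.

The form in (R2) is real, since $\langle\phi,\Gamma\phi\rangle$ has a minimum at such $k$.

**Lemma 1.** *All positive frequencies outside a countable set are regular.*

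*Proof.* For (R1), conjugate by $e^{i\omega z}$, which makes $Q$ independent of $\omega$. The operator becomes

$$Q\Big(\chi^{-1}-\sum_je^{-i\omega(j+z)}G_je^{i\omega z}\Big)Q.$$

Take bounded $\omega$ with $\operatorname{Im}\omega\ge0$. By the far-field expansion, the terms are $O(j^{-2})$ for $j>0$ and $O(j^{-2}+|\omega|^2|j|^{-1}e^{-2|j|\operatorname{Im}\omega})$ for $j<0$. This Fredholm family is therefore analytic in the upper half-plane. By (4) it continues across the positive axis away from $\pi\mathbb Z$. As $\omega\to0$ along the imaginary axis, it tends to the invertible operator $QS(1)Q$. By the analytic Fredholm theorem, (R1) fails only at isolated points.

For (R2), differentiate (3) at a vector $0\ne\phi\in\ker A$:

$$\langle\phi,\partial_\omega A\,\phi\rangle=-2\omega\sum_m\int\frac{d^2q}{4\pi^2}\frac{|\boldsymbol\xi\times\hat\phi|^2}{(|\boldsymbol\xi|^2-\omega^2)^2}<0. \tag{5}$$

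The integral converges because $\Gamma\phi=0$.

Locally the equation $A\phi=0$ reduces to a finite analytic matrix equation. By the stratification theorem for semianalytic sets [9], the set of $(k,\omega)$ with $\ker A\ne0$ is a countable union of points, analytic arcs and open sets, with $\dim\ker A$ constant on each. Differentiating $A\phi=0$ along a stratum gives

$$\dot k\langle\phi,\partial_kA\phi\rangle+\dot\omega\langle\phi,\partial_\omega A\phi\rangle=0.$$

By (5) there are no open strata, and (R2) holds on an arc wherever $\dot\omega\ne0$. The point strata and the critical values of $\omega$ on the arcs give countably many frequencies. ∎

From now on $\omega$ is regular, unless stated otherwise. Put

$$L(w)=1-\ln(1-w/w_0),\qquad \Lambda=Q+L\,\Pi .$$

As $w\to w_0$, the operator $A\Lambda^{-1}$ tends to $B(w_0)Q-C(w_0)$. This limit is triangular, and invertible by (R1). The same holds for $\Lambda^{-1}A$. Thus $A^{-1}$ exists and is bounded near $w_0^{\pm1}$. By (R2) the points where $\ker A\neq0$ are isolated, so there are finitely many.

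The kernels on which the form (R2) is positive describe waves with positive group velocity. Choose in them bases orthonormal for this form. Denote the resulting vectors by $\phi_1,\dots,\phi_\nu$ and their locations by $w_\alpha=e^{-ik_\alpha}$. The left-going waves are $J\phi_\alpha$, located at $1/w_\alpha$. Non-radiating waves above the light line [10], if present, are included in $\nu$.

## 3. Transmission of the Radiation along the Finite Chain

Put $\varepsilon_N=N^{-2}$ in classes LM and LE, and $\varepsilon_N=1/(N\ln^2N)$ in class T.

**Theorem 1.** *Let $n_r>1$ and $R\le1/2$, and let $\omega$ be regular.*

*(a) Suppose $\nu\ge1$. There are linear maps $\mathsf s:\mathcal H\to\mathbb C^\nu$, $\mathsf r:\mathbb C^\nu\to\mathbb C^\nu$ and $\mathsf t:\mathbb C^\nu\to\mathcal H$, independent of $N$, such that*

$$p_N=J\,\mathsf t\,\big[I-(Z_N\mathsf r)^2\big]^{-1}Z_N\,\mathsf sf+O(\varepsilon_N\|f\|),\qquad Z_N=\operatorname{diag}\big(e^{ik_\alpha(N-1)}\big). \tag{6}$$

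*Moreover $\mathsf s\ne0$, $\|\mathsf r\|<1$, and $\mathsf t$ is injective. Hence, if $\mathsf sf\ne0$, then $\|p_N\|$ lies between two positive constants for all large $N$.*

*(b) Suppose $\nu=0$. There is a nonzero operator $W$ such that*

$$p_N=e^{i\omega N}\varepsilon_N\,\big(W+o(1)\big)f. \tag{7}$$

The maps $\mathsf s,\mathsf r,\mathsf t$ describe launching, reflection and the end field in a semi-infinite chain. They are constructed in Sections 3.1 and 3.2, and the proof is completed in Section 3.3.

### 3.1. Radiation from the end of a chain

Write $p(w)=\sum p_jw^{j-1}$. A source-free solution on the spheres $j\ge1$ is a power series $p$ for which $Ap$ contains only negative powers.

**Lemma 2.** *Suppose that $Ap$ contains only negative powers, where*

$$p=p^\circ+\sum_\alpha\frac{a_\alpha\phi_\alpha}{1-w/w_\alpha}+\sum_\alpha\frac{b_\alpha J\phi_\alpha}{1-ww_\alpha}, \tag{8}$$

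*and $p^\circ$ is a power series with summable coefficients, analytic at all $w_\alpha^{\pm1}$. Then either $|a|<|b|$ or $p=0$.*

*Proof.* The function $h=Ap$ is square integrable and is regular at the poles. For $\tau<1$, orthogonality of powers gives $\int\langle p(\tau w),h(w)\rangle\,dk=0$. As $\tau\to1$, each pole factor tends to its principal value plus $\pi$ times a delta function. At a pole with vector coefficient $c$, one has $\langle c,h\rangle=-i\langle c,\partial_kA\,c\rangle$. Taking imaginary parts gives

$$|b|^2-|a|^2=\frac1\pi\int_{-\pi}^{\pi}\langle p,\Gamma p\rangle\,dk\ge0. \tag{9}$$

Suppose the integral vanishes. We use an analyticity argument of the kind introduced for open waveguides by Weder [11].

Let $E$ be the field radiated by all the $p_j$. Its series converges locally in $L^2$, by the far-field expansion and summation by parts, since $k_\alpha\not\equiv\pm\omega$. Also $A(w)p(\tau w)\to h$ in $L^2$. Hence $\chi E=p_j$ in each sphere, and $E$ solves the Maxwell equations.

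For $z<0$, Weyl's plane-wave formula gives

$$E(\mathbf x)=\frac{i}{8\pi^2}\int\frac{d^2q}{\gamma}\,e^{i\boldsymbol\xi\cdot\mathbf x}\,V,\qquad V=e^{i\gamma}(\omega^2-\boldsymbol\xi\boldsymbol\xi^T)\,\widehat{p(e^{i\gamma})}(\boldsymbol\xi).$$

Here $\gamma=\sqrt{\omega^2-q^2}$ and $\boldsymbol\xi=(\mathbf q,-\gamma)$. The formula holds first for $p(\tau w)$. It passes to the limit by dominated convergence, because $\Gamma\phi_\alpha=0$ cancels any pole at real $\gamma$.

Fix the direction of $\mathbf q$. Then $V$ is analytic in the first quadrant of $\gamma$, and by assumption it vanishes for $0<\gamma<\omega$. So it vanishes identically, and $E=0$ for $z<0$. By analyticity, $E=0$ everywhere outside the spheres. Consequently $E$ solves $\operatorname{curl}\operatorname{curl}E=n_r^2\omega^2E$ in all of space. It is then analytic everywhere, and hence zero. ∎

### 3.2. Factorization and the semi-infinite chain

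We first remove the logarithms and zeros of $A$. Begin with $\tilde A=A\Lambda^{-1}$, and treat the distinct points $\zeta$ among the $w_\alpha$ in turn. Let $\Pi_\zeta$ be the orthogonal projection onto the kernel of the current $\tilde A(\zeta)$. Replace $\tilde A$ by $\tilde A\,(I-w\Pi_\zeta/\zeta)^{-1}$. The new function is analytic at $\zeta$, with value

$$\tilde A(\zeta)(I-\Pi_\zeta)-\zeta\tilde A'(\zeta)\Pi_\zeta.$$

Pairing with $\ker A^*$ and using (R2) shows that this value is injective, and hence invertible.

The result is $AD^{-1}$, where $D$ is the product of these linear factors and $\Lambda$. The function $D$ is analytic and invertible in $|w|<1$. Its inverse has a simple pole at each $w_\alpha$, whose residue has range $\ker A(w_\alpha)$. Put

$$U=(D^\sharp)^{-1}AD^{-1}=U^\sharp .$$

This function is continuous and invertible on the whole circle, and analytic away from $w_0^{\pm1}$.

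Near $w_0$, $U$ is a polynomial in analytic functions, $(1-w/w_0)L$ and $1/L$. The last two have Taylor coefficients $O(j^{-2})$ and $O(1/(j\ln^2j))$ respectively [12]. By a partition of unity, $U$ has norm-summable Fourier coefficients. The Bochner–Phillips theorem [13] states that the inverse of such an everywhere invertible function also has summable coefficients.

**Lemma 3.** *$U=YX^{-1}$, where $X$ and $Y$ have summable coefficients, $X$ is analytic and invertible in the disc, and $Y$ is analytic and invertible in its exterior including $\infty$. Both are invertible on the circle and analytic there away from $w_0^{\pm1}$.*

*Proof.* We use the classical link between factorization and Toeplitz operators [14]. Let $T(U)$ denote multiplication by $U$ followed by projection onto non-negative powers.

*Fredholm property.* The functions $U-S$ and $U^{-1}-S^{-1}$ are continuous and compact-valued. Therefore $T(S)^{-1}+T(U^{-1}-S^{-1})$ inverts $T(U)$ modulo compact operators. Since $T(U)$ equals its transpose, its index is zero.

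*Regularity.* Choose a trigonometric polynomial $P$ for which the coefficient norms of $I-PU$ sum to less than 1. If $u$ is square summable and $T(U)u$ is a polynomial, then $T(PU)u$ is a polynomial too. The Neumann series shows that $u$ has summable coefficients. Moreover $u=U^{-1}(Uu)$, where $Uu$ is analytic for $1<|w|<\infty$. So $u$ continues analytically across the circle away from $w_0^{\pm1}$. The same argument applies to operator-valued $u$.

*Invertibility.* If $T(U)u=0$, then $D^{-1}u$ satisfies Lemma 2 with $b=0$. Hence $u=0$, and $T(U)$ is invertible.

*The factors.* Solve $T(U)X=I$ and put $Y=UX$, which equals $I$ plus negative powers. In the identity $Y^\sharp X=X^\sharp Y$, one side has only non-negative powers and the other only non-positive powers. Both sides therefore equal $X(0)$.

If $X(0)g=0$, then $Xg/w\in\ker T(U)$, so $g=0$. Conversely, given $g$, choose a power series $u$ such that $U(g/w+u)$ has only negative powers. Then $g+wu=Xg'$ for some $g'$, so $g=X(0)g'$. Thus $X(0)$ is invertible.

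Now $X(0)^{-1}Y^\sharp$ is a left inverse of $X$ in the closed disc. The projection $XX(0)^{-1}Y^\sharp$ is continuous and equals $I$ at $w=0$, so it equals $I$ everywhere. Hence $X$ is invertible, and so is $Y=(X^\sharp)^{-1}X(0)$. ∎

We have obtained

$$A=A_-A_+,\qquad A_+=X^{-1}D,\qquad A_-=D^\sharp Y.$$

The semi-infinite chain, driven by the source or by an incoming guided wave, has the solutions

$$p^f=w^{-1}A_+(w)^{-1}A_+(0)f,\qquad p^\beta=\frac{A_+(w)^{-1}\eta_\beta}{1-ww_\beta},\qquad\eta_\beta=A_+(1/w_\beta)J\phi_\beta. \tag{10}$$

Indeed, $Ap^f$ and $Ap^\beta$ contain only negative powers. For $p^\beta$ this uses $A_-(1/w_\beta)\eta_\beta=0$.

Define $(\mathsf sf)_\alpha$ and $\mathsf r_{\alpha\beta}$ as the coefficients of $\phi_\alpha/(1-w/w_\alpha)$ in $p^f$ and $p^\beta$. Define

$$\mathsf tb=A_+(0)^{-1}\sum_\beta b_\beta\eta_\beta,$$

which is the polarization of the first sphere in the solution $\sum b_\beta p^\beta$.

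Lemma 2 gives $\|\mathsf r\|<1$. Each component of $\mathsf s$ is a nonzero functional, since the residue of $A_+^{-1}$ has range $\ker A(w_\alpha)$. If $\mathsf tb=0$, the total field vanishes in the first sphere and solves the vacuum equations across its surface. The continuation argument of Lemma 2 then gives $E=0$, so $b=0$.

The condition $\mathsf sf\neq0$ is met by point dipoles. If $f$ produces no field outside $\Omega$, Lemma 2 applied to $p^f-f/w$ gives $\mathsf sf=0$. Therefore $(\mathsf sf)_\alpha=\int g\cdot f$, where $g$ is a nonzero vacuum Maxwell field in $\Omega$. As its power series in $\rho$ shows, such a field is determined by its axial values of $(\operatorname{curl}g)_z$ in class LM, of $g_z$ in class LE, and of $g_x$ and $(\operatorname{curl}g)_y$ in class T. So a longitudinal dipole has $\mathsf sf\ne0$ at all but isolated positions on the axis. The same holds for at least one of the transverse electric and magnetic dipoles.

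### 3.3. Coupling of the two ends

We adapt the modified Wiener–Hopf technique used for finite strips [15]. For $\sigma=\pm1$, add the mirror source $\sigma Jf$ at $j=N+1$, and call the resulting solution $p^\sigma$. The required amplitude is

$$p_N=\tfrac12J(p_1^+-p_1^-). \tag{11}$$

Put $p=\sum_{j=0}^{N+1}p_j^\sigma w^{j-1}$. By (2) and symmetry,

$$Ap=h+\sigma w^{N-1}Jh(1/w),$$

where $h$ has only negative powers. Like $Ap$, the function $h$ is analytic on the circle away from $w_0^{\pm1}$. Its coefficients are $\mathrm{const}\cdot e^{i\omega|j|}/|j|+O(j^{-2})$. So $h$ is bounded in $|w|\ge1$, apart from a logarithm at $1/w_0$.

Put $u=A^{-1}h$ and $F=A_-^{-1}h$. Then

$$p=u+\sigma w^{N-1}Ju(1/w), \tag{12}$$

$$A_+p=F+\sigma w^N\Psi,\qquad\Psi=w^{-1}A_+(w)Ju(1/w). \tag{13}$$

The poles of $u$ have the form shown in (8), with some amplitudes $a,b$. They must cancel in (12), so

$$b=\sigma Z_Na. \tag{14}$$

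Let $[\,\cdot\,]_j$ denote the coefficient of $w^j$, with poles on the circle always expanded in non-negative powers. The negative powers in (13) give

$$F=\frac{A_+(0)f}{w}+\sum_\beta\frac{b_\beta\eta_\beta}{1-ww_\beta}+e(w),\qquad e(w)=-\sigma\sum_{l\ge1}[\Psi]_{-N-l}\,w^{-l}. \tag{15}$$

Since $u=A_+^{-1}F$, comparison with (10) yields

$$a=\mathsf sf+\mathsf rb+O\big(\max_\alpha\|e(w_\alpha)\|\big). \tag{16}$$

It remains to estimate $e$. For a small $d>0$ independent of $N$, the operator $A$ is analytic and invertible in $1<|w|\le1+d$, cut along $w=w_0(1+\tau)$, $0\le\tau\le d$. Let $\mathcal C$ consist of the outer circle and both banks of the cut. For $m\ge1$,

$$[\Psi]_{-m}=\frac1{2\pi i}\int_{\mathcal C}A_+(1/w)\,J\,A(w)^{-1}A_-(w)F(w)\,w^{-m}\,dw. \tag{17}$$

To obtain this, subtract the poles from $\Psi(1/w)$ and move the contour outwards. The remaining singularities grow at most like a squared logarithm. The subtracted terms are analytic in $|w|>1$ and bounded at infinity, so they contribute nothing.

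Only $A^{-1}$ jumps across the cut. By (4) the jump is $\pm2\pi iA^{-1}CA^{-1}$, with the two inverses taken on opposite banks. As $\tau\to0$, it equals

$$\tau\,(W_0+o(1))\quad\text{in classes LM and LE},\qquad\frac{W_0+o(1)}{\ln^2\tau}\quad\text{in class T}, \tag{18}$$

with $W_0\ne0$. In the first case $W_0$ is a multiple of $B^{-1}C'B^{-1}$ at $w_0$. In the second case use $A^{-1}\Pi=(\Lambda^{-1}A)^{-1}\Pi/L$ and $\Pi A^{-1}=\Pi(A\Lambda^{-1})^{-1}/L$.

The integral of $\tau$, or respectively of $\ln^{-2}\tau$, against $(1+\tau)^{-m}$ is asymptotic to $\varepsilon_m$. The outer circle contributes an exponentially small term. Put $M=\sup_{\mathcal C}\|F\|$, which is finite, and $\delta_N=\sum_{m>N}\varepsilon_m\to0$. With constants independent of $N$,

$$[\Psi]_{-m}=O(\varepsilon_mM),\qquad\sup_{|w|\ge1}\|e\|=O(\delta_NM),\qquad e(w_\alpha)=O(\varepsilon_NM). \tag{19}$$

For the last estimate, sum the geometric series inside (17). This produces the factor $1/(ww_\alpha-1)$, which is bounded on $\mathcal C$.

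Since $Z_N$ is unitary and $\|\mathsf r\|<1$, equations (14), (16) and (19) give

$$b=\sigma(I-\sigma Z_N\mathsf r)^{-1}Z_N\mathsf sf+O(\varepsilon_NM).$$

Then (15) gives $M=O(\|f\|+\delta_NM)$, so $M=O(\|f\|)$ for large $N$. Finally, the coefficient of $w^0$ in (13) reads

$$p_1^\sigma=-A_+(0)^{-1}A_+'(0)f+\mathsf tb+\sigma A_+(0)^{-1}[\Psi]_{-N}.$$

Substitution into (11) proves (6).

If $\nu=0$, only the last term survives in (11), and $F=A_+(0)f/w+O(\delta_N\|f\|)$ on $\mathcal C$. Equations (17) and (18) then give (7), where $W$ is a nonzero multiple of

$$JA_+(0)^{-1}A_+(1/w_0)\,JW_0\,A_-(w_0)A_+(0).$$

All the factors surrounding $W_0$ are invertible, so $W\neq0$. Theorem 1 is proved. ∎

### 3.4. The longitudinal magnetic pass band

We now locate the lowest band of class LM. Regularity of $\omega$ is not assumed here.

**Theorem 2.** *(a) For each $R\le1/2$ there is $n_c(R)>1$ such that LM waves obeying (1) exist if and only if $n_r>n_c$. The lowest branch then fills a frequency interval with edges $\omega_-<\omega_+$. The lower edge lies on the light line, and the upper edge is attained at $k=\pi$.*

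*(b) For touching spheres,*

$$1.920<n_c<1.926. \tag{20}$$

*If the spheres touch and $n_r\le n_c$, then every $\omega\in(0,\pi)$ is regular with $\nu=0$, so the LM transmission decays as $N^{-2}$.*

*Proof of (a).* For $\omega\le k\le\pi$, the operator $K=\chi^{-1}-A$ is compact and positive, with

$$\langle f,Kf\rangle=\sum_m\int\frac{d^2q}{4\pi^2}\,\frac{\omega^2|\hat f|^2}{|\boldsymbol\xi|^2-\omega^2}. \tag{21}$$

Let $\mu(k,\omega)$ be its largest eigenvalue. In this class $G_j=O(j^{-2})$, so $\mu$ is continuous up to the light line. It vanishes at $\omega=0$ and increases strictly with $\omega$.

After conjugation by $e^{ikz}$, applying $\partial_k+\partial_\omega$ to the multiplier in (21) gives

$$\frac{2\omega(|\boldsymbol\xi|^2-\omega\xi_z)}{(|\boldsymbol\xi|^2-\omega^2)^2}>0.$$

Hence $\mu$ also increases strictly parallel to the light line, and its only maximum is $\mu(\pi,\pi)$. Waves obeying (1) therefore exist exactly when $\chi\mu(\pi,\pi)>1$. This gives

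$$n_c^2=1+1/\mu(\pi,\pi). \tag{22}$$

Next we show that $\mu$ is non-increasing in $k$. For $k>\omega$, the inequality $\chi\mu\le1$ is equivalent to non-negativity of

$$\mathfrak q[u]=\int_{|z|<1/2}\big(|\nabla u|^2+\rho^{-2}|u|^2-\omega^2(1+\chi1_\Omega)|u|^2\big)\,dV$$

on $k$-quasiperiodic functions $u(\rho,z)$. By symmetry it suffices to take $u(\rho,-z)=\overline{u(\rho,z)}$.

On $0<z<1/2$ such a function is $u_1+e^{ik/2}u_2$. Here $u_1,u_2$ are arbitrary real functions with $u_1=0$ at $z=1/2$ and $u_2=0$ at $z=0$. On the half cell the form equals

$$\mathfrak q[u_1]+\mathfrak q[u_2]+2\cos(k/2)\,\mathfrak q[u_1,u_2].$$

The sign of $u_2$ is free, so non-negativity at one $k$ implies it at every larger $k\le\pi$. Since $\chi$ is arbitrary, $\mu$ is non-increasing in $k$.

Moreover $\mu(k,\omega)>\mu(\pi,\omega)$ for $k<\pi$. Otherwise take $\chi=1/\mu$. At $k=\pi$ there is a null function $u_1$ or $u_2$. Non-negativity at $k$ forces all its cross terms to vanish. This function then has zero Dirichlet and Neumann data on a plane, so it vanishes by unique continuation, a contradiction.

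Define $\omega_\pm$ by $\chi\mu(\omega_-,\omega_-)=1=\chi\mu(\pi,\omega_+)$. Then $\omega_-<\omega_+$. The equation $\chi\mu(k,\omega)=1$ has a root $k\in(\omega,\pi)$ for each $\omega\in(\omega_-,\omega_+)$. It has none for $\omega\notin[\omega_-,\omega_+]$.

*Proof of (b).* Let $R=1/2$. In Steps 1–4, $k=\omega=\pi$.

*Step 1: comparison with a cylinder.* The operator $K$ is the compression of the operator (21) on the cylinder $\rho<1/2$, $|z|<1/2$, where the harmonics separate.

For $\xi_z=\pm\pi$ the multiplier is $\pi^2/q^2$. Its eigenvalues are $(\pi/2x_s)^2$, where $x_s$ are the zeros of $J_0$. The first is below $0.427$ and has radial function $J_1(2x_1\rho)$. All other eigenvalues, including those of the higher harmonics, are at most $1/8$. Thus $K$ has at most one eigenvalue above $1/8$ in each parity in $z$.

In the variable $s=4\rho^2\in[0,1]$, the normalized density of this radial function is $J_1^2(x_1\sqrt s)/J_1^2(x_1)$. It is at least 1 for $s\ge1/2$. More than half the weight of $\sin^2\pi z$ lies in $z^2>1/8$. The region $s>1/2$, $z^2>1/8$ is outside the sphere, so less than $3/4$ of the odd cylinder mode lies inside. The odd eigenvalues of $K$ are therefore below $0.125+0.302\cdot0.75<0.352$.

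*Step 2: an even trial field.* Let $j_l,y_l,h_l$ be the spherical Bessel functions, and let $P_l^1=\sin\theta\,P_l'(\cos\theta)$. The operator $K$ is Hermitian and symmetric, so the real part of the Green's function may be used.

Place the azimuthal fields $-(-1)^jy_1(\pi r_j)\sin\theta_j$ at all sites $j\ne0$. By the addition theorem, their sum in $\Omega$ is

$$\sum_{l\ \rm odd}c_l\,j_l(\pi r)P_l^1,\qquad c_l=-2(2l+1)\sum_{j\ge1}\frac{(-1)^jy_l(\pi j)}{\pi j}. \tag{23}$$

In particular,

$$c_1=\frac{6\zeta(3)}{\pi^3}=0.232609\ldots,\qquad|c_3|=14\Big(\frac{6\zeta(3)}{\pi^3}-\frac{15\zeta(5)}{\pi^5}\Big)=2.5449\ldots$$

Take $v\propto j_1(n_0\pi r)\sin\theta$, joined with continuous value and derivative to $(-y_1+c_1j_1)(\pi r)\sin\theta$ at $r=1/2$. With $y=n_0\pi/2$, the matching condition is

$$\frac{y^2}{1-y\cot y}=q_0,\qquad q_0=\frac{\pi c_1/2}{1+2c_1/\pi}=0.31825\ldots$$

The left side is $0.3181\ldots$ at $y=\pi-0.1082$ and $0.3183\ldots$ at $y=\pi-0.1083$. So there is a root with $\chi_0=n_0^2-1\in(2.728,2.730)$. The value $n_0\approx1.931$ is the threshold of the dipole approximation.

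By the matching, the polarization $\chi_0v$ produces the field $-y_1\sin\theta$ outside its sphere and $v-c_1j_1\sin\theta$ inside. Adding (23) gives

$$\chi_0Kv=v+v',$$

where $v'\perp v$ consists of the terms with $l\ge3$.

*Step 3: all higher multipoles.* Omitting a common factor $4/\pi^2$, we have

$$\|v\|^2=\frac\pi6\Big(1+\frac{2c_1}{\pi}\Big)^2\Big(1-\frac{q_0(3-q_0)}{y^2}\Big)=0.6261\ldots,$$

$$\|v'\|^2=\sum_{l=3,5,\dots}T_l,\qquad T_l=c_l^2\,\frac{l(l+1)}{2l+1}\int_0^{\pi/2}j_l^2(x)\,x^2dx .$$

On this interval the alternating series for $j_3$ gives

$$1-\frac{x^2}{9}\le\Big(\frac{105j_3}{x^3}\Big)^2\le1-\frac{x^2}{9}+\frac{x^4}{178}.$$

Hence $5.05\cdot10^{-3}<T_3<5.21\cdot10^{-3}$.

Since $x|h_l(x)|$ decreases, $|c_l|\le\frac\pi3(2l+1)|h_l(\pi)|$. We also use

$$|j_l(x)|\le\frac{x^l}{(2l+1)!!},\quad|h_5(\pi)|<1.81,\quad|h_7(\pi)|<21.2,\quad|h_l(\pi)|\le\frac{e^\pi(2l-1)!!}{\pi^{l+1}}.$$

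These bounds give $T_5<3\cdot10^{-4}$, $T_7<2\cdot10^{-5}$ and $T_l<58\cdot4^{-l}$. The terms with $l\ge9$ therefore total less than $2.4\cdot10^{-4}$. Altogether,

$$0.0080<\beta:=\|v'\|^2/\|v\|^2<0.0093.$$

*Step 4: two-sided bounds.* Let $\lambda$ be the largest even eigenvalue of $\chi_0K$. Positivity of $K$ gives $\lambda\ge1+\beta$. By Step 1, $(\chi_0K-\lambda)(\chi_0K-\chi_0/8)\ge0$ on even fields. Evaluating this on $v$ gives Temple's bound

$$\lambda\le1+\frac{\beta}{1-\chi_0/8}<1.0142.$$

Since $\lambda/\chi_0>0.369$ exceeds the odd eigenvalues, $\mu(\pi,\pi)=\lambda/\chi_0$. By (22), $2.689<n_c^2-1<2.709$, which proves (20).

*Step 5: no waves above the light line.* Suppose $A\phi=0$ and $\|\phi\|=1$, with $0\le k<\omega<\pi$. We bound the harmonics in (21) separately.

- The harmonic $m=0$ does not radiate, so its field vanishes for $\rho\ge1/2$. It thus solves a Dirichlet problem in the disc. The first zero of $J_1$ exceeds $3.83$, so its form is bounded by $\pi^2/(4\cdot3.83^2-\pi^2)<0.203$.
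- For $m\ne0,-1$, the multiplier is at most $t/(1+3t)$, where $t=\pi^2/q^2$. Step 1 and Jensen's inequality bound its form by $0.427/2.281<0.203$.
- For $m=-1$, the multiplier is at most $\pi^2/q^2$. The leading cylinder mode of the latter has weight at least $\int_{1/2}^1(1-\sqrt{1-s})\,ds>0.264$ outside the sphere.

Therefore

$$\chi^{-1}\le0.203+0.224\cdot0.736<0.368<\mu(\pi,\pi).$$

This is impossible for $n_r\le n_c$. For such $n_r$ and $\omega<\pi$, also $A>0$ for $\omega\le k\le\pi$. Hence (R1) and (R2) hold with $\nu=0$, and Theorem 1(b) applies. ∎

### 3.5. The transverse pass band

In class T there is no threshold, in agreement with the general guiding theorem of Lee, Avniel and Johnson [16]. Indeed, $A$ is Hermitian for $\omega<k\le\pi$. By (4), the bottom of its spectrum tends to $-\infty$ as $k\downarrow\omega$. At $k=\pi$ it is positive if $\omega$ is small, or if $\omega<\pi$ is fixed and $\chi$ is small. So $A$ has a kernel in between, and (6) applies at every regular frequency of this kind.

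The chain may, however, have to be very long. Fix $\omega$, and choose $g_0$ with $\|G_j\|\le g_0/(1+|j|)$. Suppose that

$$\chi g_0\big(1+2\ln(N+1)\big)\le\tfrac12. \tag{24}$$

Then $\chi\sum_{|j|\le N}\|G_j\|\le1/2$, and the Born series for (2) converges. Every $m$-step path from $0$ to $N$ contains a step of length at least $N/m$. Consequently,

$$\|p_N\|\le\frac{\chi g_0}{N}\sum_{m\ge1}m^22^{1-m}\|f\|=\frac{12\chi g_0}{N}\|f\|.$$

The field thus obeys a $1/N$ bound, as in free space, up to lengths of order $\exp(1/(4g_0\chi))$. Burin [5] estimated an exponential length of this kind in the dipole approximation and noted that the approximation is doubtful for small $\chi$. As a lower bound, the exponential growth holds for the full equations.

## 4. CONCLUSIONS

At all frequencies outside a countable set, transmission through a long chain of dielectric spheres follows one of two laws. If the infinite chain guides, the field on the last sphere is given by (6) and does not decay with $N$, provided the source couples to a guided wave. Otherwise it decays according to (7), as $N^{-2}$ for longitudinal and as $1/(N\ln^2N)$ for transverse polarization. The correspondence between pass bands and guided waves, observed numerically for the dipole model in [3, 4], is thus a theorem for the Maxwell equations.

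The edges of the lowest longitudinal magnetic band are exactly the light line and the zone boundary. For touching spheres its threshold lies between $1.920$ and $1.926$, strictly below the dipole value $1.931$. Hence $n_r>2$ is not necessary, and $n_r>1.9$ is not sufficient. In particular, ZnO with $n_r=1.9$ has no longitudinal magnetic pass band for $\omega<\pi$, which answers the question raised in [6].

The constants in (6) and (7) are not claimed to be uniform near exceptional frequencies such as band edges. The threshold of the longitudinal electric band has not been evaluated here.
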